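# Counting Clusters of Distributions Without Finding Them

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of testing clusterability: given sample access to $k$ distributions over $[n]$, decide whether at most $d$ of them are distinct, or whether every choice of $d$ centres leaves an average total variation distance of at least $\varepsilon$. Nothing is assumed about the separation or the sizes of the clusters. We show that the sample complexity is
$$\widetilde\Theta\left(\Big(\frac{n^2d}{\varepsilon^4}\Big)^{1/3}+\frac{\sqrt{nd}}{\varepsilon^2}+\frac d{\varepsilon^2}\right)$$
whenever $k\gtrsim d$, $n\gtrsim\log d$ and $\varepsilon$ is below a constant, and that it is attained in polynomial time. For constant $\varepsilon$ this is $\widetilde\Theta(n^{2/3}d^{1/3}+d)$, whereas the best previous tester, due to Levi, Ron and Rubinfeld (2013), uses $\widetilde O(dn^{2/3})$ samples. The method also gives a tolerant tester for the $d$-median cost of an arbitrary collection, using $\widetilde O((n\sqrt d+d)/\varepsilon^2)$ samples.

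## 1. Introduction

A supplier delivers a crate of dice and states that they were cast from at most $d$ moulds. Dice from one mould share a bias, but no die shows which mould it came from. An inspector can only pick dice and roll them. To check the statement, must she find a die from every mould?

Formally, we may sample adaptively from distributions $D_1,\dots,D_k$ over $[n]$. We must accept if they fall into at most $d$ groups of identical distributions, and reject if they are far from any such collection. Kumar, Pote and Scarlett (2026a) determined, up to a logarithmic factor, the cost of recovering the groups when $d$ is a known constant and the groups are promised to be separated. We ask the question that comes first: how many groups are there, and is the collection clustered at all?

The natural tester keeps one exemplar per cluster, compares new distributions with the exemplars, and rejects when it finds exemplar number $d+1$. It pays for at least one equivalence test per cluster, so about $dn^{2/3}$ samples. We show that this is far from necessary. For example, with $d=n$ and constant $\varepsilon$, the complexity is $\widetilde\Theta(n)$ rather than $n^{5/3}$. This is only polylogarithmically many samples per cluster.

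| Regime | Upper bound (Theorem 1) | Lower bound (Theorem 5) |
|---|---|---|
| $n\ge d/\varepsilon^4$ | $\widetilde O\big((n^2d/\varepsilon^4)^{1/3}\big)$ | $\Omega\big((n^2d/\varepsilon^4)^{1/3}\big)$ |
| $d\le n\le d/\varepsilon^4$ | $\widetilde O(\sqrt{nd}/\varepsilon^2)$ | $\Omega(\sqrt{nd}/\varepsilon^2)$ |
| $\log d\lesssim n\le d$ | $\widetilde O(d/\varepsilon^2)$ | $\Omega\big(d/(\varepsilon^2\log d)\big)$ |

*Table 1: The sample complexity of testing $d$-clusterability. The lower bounds assume $k\gtrsim d$ and small $\varepsilon$.*

### 1.1 Related Work

**Testing Collections.** Levi, Ron and Rubinfeld (2013) introduced the problem and the access model, which they call the query model. They gave a tester using $\widetilde O(dn^{2/3})\cdot\mathrm{poly}(1/\varepsilon)$ samples, which also permits clusters of diameter $O(1/\sqrt n)$ for constant $\varepsilon$. Equivalence testing gives a lower bound of $\Omega(n^{2/3})$. Diakonikolas and Kane (2016) settled the case $d=1$, where the complexity is $\Theta(n^{2/3}/\varepsilon^{4/3}+\sqrt n/\varepsilon^2)$. Canonne et al. (2026) study verification of non-clusterability with a prover. To our knowledge, the dependence on $d$ had remained unresolved.

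**Recovering the Clusters.** Kumar, Pote and Scarlett (2026a) first find exemplars and then classify the other distributions. Their exemplar stage, applied with growing $d$, also costs at least $dn^{2/3}$. The same authors (2026b) treat non-adaptive 2-clustering, and Thuot et al. (2024) treat sub-Gaussian arms. All of these assume separated clusters and a known number of them.

**Likelihood-Free Hypothesis Testing (LFHT).** Here one decides whether $D=P$ or $D=Q$ from samples of all three (Gerber and Polyanskiy, 2024). Kumar, Pote and Scarlett (2026b) found the trade-off when $P$ and $Q$ have unequal budgets. Our Lemma 3 has the same trade-off and a similar case division. Its guarantee is different: it holds for arbitrary $D$, and it is sound when $P$ and $Q$ are close.

**Other Tools.** Lemma 2 uses the reverse greedy procedure for $k$-median (Chrobak, Kenyon and Young, 2006), and its thresholds are inspired by online facility location (Meyerson, 2001). Lemma 4 combines successive halving with backward analysis in the style of Clarkson and Shor (1989). The weights in Lemma 3 modify the flattening of Diakonikolas and Kane (2016). The hard instances combine Paninski's (2008) perturbations, the heavy/light construction in the form of Diakonikolas and Kane, and the support size bound of Wu and Yang (2019).

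### 1.2 Summary of Our Contributions

- We determine the sample complexity of testing clusterability up to polylogarithmic factors, jointly in $n$, $d$ and $\varepsilon$ (Theorems 1 and 5).
- We give a tolerant tester for collections whose clusters are only approximate (Theorem 6).
- We show that an adequate number of clusters can be found at the cost of testing (Corollary 7).

**Organisation.** Section 2 sets up the problem, Section 3 gives the tester, and Section 4 gives the lower bounds. Section 5 contains the extensions, and Section 6 lists open problems. Longer proofs are in the appendices.

### 1.3 Discussion of Our Results

The number of clusters in a sequence equals the number of entries that differ from all earlier entries. We estimate this count by examining a few candidate positions. The difficulty is to show that a candidate differs from about $d$ earlier distributions without running $d$ equivalence tests, each of which needs $\sqrt n$ samples or more.

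We use other members of the collection as *pivots*. For a fixed distribution $D$, three-way tests allow at most one of several well-separated distributions to remain a possible match for $D$. By symmetry, a random candidate is that one with probability at most $1/(A+1)$ when there are $A$ pivots. We therefore double the number of pivots while halving the list of possible matches, and every round has the same cost.

## 2. Problem Setup

Write $\mathrm{tv}(P,Q)=\frac12\sum_x|P(x)-Q(x)|$. For $\mathcal D=(D_1,\dots,D_k)$, define
$$\mathrm{cost}_d(\mathcal D)=\min_{C_1,\dots,C_d}\frac1k\sum_{i=1}^k\min_j\mathrm{tv}(D_i,C_j),$$
where the centres $C_j$ are arbitrary distributions over $[n]$.

> **The $d$-Clusterability Testing Problem**
>
> **Input:** Adaptive sample access to $D_1,\dots,D_k$ over $[n]$, an integer $d\ge1$, and $\varepsilon\in(0,1]$.
>
> **Goal:** With probability at least $2/3$, accept if $\mathrm{cost}_d(\mathcal D)=0$, and reject if $\mathrm{cost}_d(\mathcal D)\ge\varepsilon$.

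Let
$$T^\star(n,d,\varepsilon)=\Big(\frac{n^2d}{\varepsilon^4}\Big)^{1/3}+\frac{\sqrt{nd}}{\varepsilon^2}+\frac d{\varepsilon^2}.$$
Throughout, $L$ is the least power of two above $C_0\ln(2nd/\varepsilon)$, for a large constant $C_0$. The notation $\widetilde O$ hides powers of $L$, and $\lesssim$ hides absolute constants. Sample sizes are rounded up.

We take $C_0$ large enough that each of the finitely many polynomials in $Ld/\varepsilon$ appearing below has logarithm at most $L/100$. In particular, every range of powers of two that we use has at most $L/20$ members.

## 3. An Algorithm for Testing Clusterability

**Theorem 1.** *For all $n,k,d,\varepsilon$, there is a tester for $d$-clusterability that uses $\widetilde O(T^\star(n,d,\varepsilon))$ samples and runs in time $\mathrm{poly}(n,d,1/\varepsilon)$.*

### 3.1 Stage 1: Draw a Random Sequence

Draw a *pool* of $k_0=\lceil dL/\varepsilon\rceil$ independent uniform members of $\mathcal D$. Then let $X_1,X_2,\dots$ be independent uniform members of the pool. This step only selects indices and takes no samples. Put
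$$\rho_t=\min_{j<t}\mathrm{tv}(X_t,X_j),\qquad \rho_1=1.$$
For a power of two $\Delta\le d$, let $f=\varepsilon/(4\Delta L^4)$. Call position $t$ *$\Delta$-isolated* if
$$\rho_t\ge f\max(t,\Delta).$$
Such a position has $t\le1/f$. Later positions must be farther from their predecessors, which will make them cheaper to recognise.

**Lemma 2.** *If $\mathrm{cost}_d(\mathcal D)\ge\varepsilon$, then with probability at least $0.98$ there is a power of two $\Delta\le d$ for which at least $d+3\Delta/4$ positions are $\Delta$-isolated.*

The proof is in Appendix A.

### 3.2 Stage 2: Certify That a Position Is New

Our basic test tries to refute the hypothesis $D=P$ with the help of a pivot $Q$.

**Lemma 3.** *Let $\alpha\in(0,1]$ and $\delta\in(0,1/4)$, and suppose that*
$$s_1\ge s_2\ge s_3\ge\frac1{\alpha^2},\qquad s_2s_3\ge\frac n{\alpha^4},\qquad s_1s_2s_3\ge\frac{n^2}{\alpha^4}.\tag{1}$$
*There is a polynomial-time procedure $\mathtt{Refute}(P,Q,D)$ that takes $s_1,s_2,s_3$ samples from $P,Q,D$ respectively, up to a factor $\mathrm{polylog}(2n/\delta)$. Call the triple $(P,Q,D)$ **sure** if the procedure refutes with probability at least $1-\delta$. Then:*

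*(a) If $D=P$, the procedure refutes with probability at most $\delta$.*

*(b) If $\mathrm{tv}(P,Q)\ge\alpha$, then for every $D$, at least one of $(P,Q,D)$ and $(Q,P,D)$ is sure.*

The proof is in Appendix B. By (a), the triple $(Q,P,Q)$ is never sure. Hence $(P,Q,Q)$ is sure whenever $\mathrm{tv}(P,Q)\ge\alpha$.

The next procedure has parameters $N$, $\alpha$, $\lambda\ge1$ and $M\in[1,N]$. Here $M$ is the anticipated number of candidates, and $\lambda$ is the slack allowed in their lists. Set
$$B=\sqrt{M\lambda N},\qquad T=\Big(\frac{n^2MB^2}{\alpha^4}\Big)^{1/3}+\frac{\sqrt n\,B}{\alpha^2}+\frac N{\alpha^2}.\tag{2}$$

> **Algorithm 1: $\mathtt{Certify}(t)$, for a candidate $t\in(N/2,N]$**
>
> 1. Start with the list $\{1,\dots,t-1\}$.
> 2. For each power of two $A\in[M\lambda,B/2]$, in increasing order:
>    - For each listed $j$ and each pivot $i\le A$, run $\mathtt{Refute}(X_t,X_i,X_j)$ with budgets $(T/M,\ T/A,\ TA/B^2)$. Delete $j$ if any of its calls refutes.
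>    - If more than $\lambda N/A$ entries remain, give up.
> 3. For each listed $j$, run $\mathtt{Refute}(X_t,X_j,X_j)$ with budgets $(T/M,\ T/B,\ T/B)$. Delete $j$ if it refutes.
> 4. Certify $t$ if the list is empty.

Samples are shared as follows. Each position has an independent stream of samples for every parameter setting, every round, and each of the three argument slots of $\mathtt{Refute}$. Every call reads its three streams from the start. Thus the three inputs of any one call are independent. Moreover, the outcome for $t$ is defined whether or not $t$ is examined, and does not depend on which other candidates are examined.

Let $\mathcal G$ be the event that, among all calls that could be made, every call on a sure triple refutes and no call with $D=P$ refutes. There are only $\mathrm{poly}(Ld/\varepsilon)$ such calls in the whole tester. We can therefore choose $\delta$ with $\log(1/\delta)=O(L)$ so that $\Pr[\mathcal G]\ge0.99$.

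**Lemma 4.** *Algorithm 1 has the following properties.*

*(i) Examining any $M'$ candidates takes $\widetilde O((1+M'/M)T)$ samples.*

*(ii) On $\mathcal G$, every certified $t$ has $X_t\ne X_j$ for all $j<t$.*

*(iii) Let $F$ count the positions $t\in(N/2,N]$ that have $\rho_t\ge\alpha$ and are not certified. Then $\mathbb E[F\mathbf 1_{\mathcal G}]\le(L/20)N/\lambda$.*

**Proof.** We first check (1). In Step 2, the budgets are ordered because $M\le A\le B$. Also,
$$s_3\ge\frac{TM\lambda}{B^2}=\frac TN,\qquad s_2s_3=\frac{T^2}{B^2},\qquad s_1s_2s_3=\frac{T^3}{MB^2},$$
so (2) gives (1). In Step 3, the same two product formulas hold, $M\le B$, and $T/B\ge1/\alpha^2$. If Step 2 has any round, then $M\lambda\le B/2$, so $B\le N/2$ and every pivot precedes $t$.

(i) At the start of round $A$, the union of the candidates' lists has size at most $(1+M'/M)\cdot2B^2/A$. In the first round this holds because $A<2M\lambda$ implies $N<2B^2/A$. In later rounds it follows from the rule for giving up. So the three slots use $\widetilde O(M'T/M)$, $\widetilde O(T)$ and $\widetilde O((1+M'/M)T)$ samples in each round.

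At Step 3, the union has size at most $(1+M'/M)\cdot4B$. Indeed, either the last round had $A>B/4$, or there was no round, in which case $2M\lambda>B/2$ and $N<4B$. This step therefore obeys the same bound.

(ii) On $\mathcal G$, an entry $j$ with $X_j=X_t$ is never deleted.

(iii) Condition on the pool and fix a round $A$. Say that $j<t$ *persists for $t$* if $X_t$ is at distance at least $\alpha$ from each of $X_1,\dots,X_A$, and no triple $(X_t,X_i,X_j)$ with $i\le A$ is sure. This is impossible for $j\le A$, because $(X_t,X_j,X_j)$ would be sure.

Let $A<j<t$ and $I=\{1,\dots,A,t\}$. For $u\in I$, let $E_u$ be the event that, for every $v\in I\setminus\{u\}$, we have $\mathrm{tv}(X_u,X_v)\ge\alpha$ and $(X_u,X_v,X_j)$ is not sure. These $A+1$ events are disjoint by Lemma 3(b), and they are equally likely by exchangeability. Hence $j$ persists for $t$ with probability at most $1/(A+1)$.

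The expected number of persistent pairs is thus at most $N^2/A$. So the expected number of positions $t$ with more than $\lambda N/A$ persistent entries is at most $N/\lambda$.

On $\mathcal G$, a position with $\rho_t\ge\alpha$ retains only persistent entries after round $A$. If it reaches Step 3, all its remaining entries are deleted. Summing over the rounds proves (iii). ∎

### 3.3 Combining the Two Stages

For each power of two $\Delta\le d$, divide the positions into *blocks* $(N/2,N]$, where $N<2/f$ is a power of two. For each block, use the *levels* $\lambda=1,2,4,\dots$ with $\lambda\le L^6N/\Delta$. The parameters of the pair $(N,\lambda)$ are
$$\alpha=f\max(N/2,\Delta),\qquad q=\min\Big(2d,\frac{L^6N}\lambda\Big),\qquad p=\min\Big(1,\frac{L^8q}{\Delta^2}\Big),\qquad M=pN.$$
The cap $q$ is an integer and $q\ge\Delta$. It follows that $M\ge\min(N,L^8N/\Delta)\ge1$. Every $\Delta$-isolated position in the block has $\rho_t\ge\alpha$.

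A position belongs to *class* $(N,\lambda)$ if it lies in block $N$ and $\lambda$ is the smallest level that certifies it.

> **Algorithm 2: The tester**
>
> Draw the pool and the sequence. Draw independent uniform $U_t\in[0,1]$. For each power of two $\Delta\le d$:
>
> 1. For each pair $(N,\lambda)$, run $\mathtt{Certify}$ on the positions $t$ of the block with $U_t\le p$.
> 2. Let $Y_{N,\lambda}$ be the number of these positions in class $(N,\lambda)$.
> 3. Reject if $\widehat R:=\sum_{N,\lambda}\min(q,\,Y_{N,\lambda}/p)>d+\Delta/4$.
>
> Accept if no value of $\Delta$ leads to rejection.

Since $p$ is non-increasing in $\lambda$, a position examined at one level is also examined at all smaller levels. So $Y_{N,\lambda}$ can be computed.

**Proof of Theorem 1.** Let $R_{N,\lambda}$ be the full size of class $(N,\lambda)$, and let $R=\sum_{N,\lambda}\min(q,R_{N,\lambda})$.

*Estimation error.* Given everything except the $U_t$, we have $Y_{N,\lambda}\sim\mathrm{Bin}(R_{N,\lambda},p)$. Therefore
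$$\mathbb E\big|\min(q,Y_{N,\lambda}/p)-\min(q,R_{N,\lambda})\big|\le\sqrt{q(1-p)/p}\le\Delta/L^4.$$
For $R_{N,\lambda}\le q$, this is the standard deviation bound. For $R_{N,\lambda}>q$, apply that bound to any $q$ members of the class. By Markov's inequality and a union bound, with probability at least $1-1/L$,
$$|\widehat R-R|<\Delta/8\quad\text{for every }\Delta.\tag{3}$$

*Acceptance.* Suppose $\mathrm{cost}_d(\mathcal D)=0$. On $\mathcal G$, the certified positions hold distinct distributions, so $R\le d$. By (3), the tester accepts.

*Rejection.* Suppose $\mathrm{cost}_d(\mathcal D)\ge\varepsilon$. There are at most $(L/20)^3$ triples $(\Delta,N,\lambda)$. By Lemma 4(iii) and Markov's inequality, on $\mathcal G$ and outside an event of probability $20^{-4}$, all of them satisfy
$$F\le L^4N/\lambda.\tag{4}$$
Take $\Delta$ from Lemma 2. A block with no level has fewer than $\Delta/L^6$ positions. In any other block, the top level exceeds $L^6N/(2\Delta)$, so by (4) it misses at most $2\Delta/L^2$ isolated positions. Hence at least $d+\Delta/2$ isolated positions belong to some class. Select $\lceil d+\Delta/2\rceil\le2d$ of them.

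For $\lambda\ge2$, a selected position in class $(N,\lambda)$ was missed at level $\lambda/2$. By (4), there are at most $2L^4N/\lambda$ of these. For $\lambda=1$ there are at most $N$. Each class thus contains at most $q$ selected positions, and so $R\ge d+\Delta/2$. By (3), the tester rejects.

*Sample complexity.* The expected number of candidates at $(N,\lambda)$ is at most $M$, so the expected cost there is $\widetilde O(T)$. The parameters satisfy $N/\Delta\le8L^4\alpha/\varepsilon$ and $\varepsilon\le4L^4\alpha$. They also satisfy $q\lambda\le L^6N$ and $q^2\lambda\le2dL^6N$. Hence
$$MB^2=M^2\lambda N\le2L^{22}d\,(N/\Delta)^4=\widetilde O(d\alpha^4/\varepsilon^4),$$
$$B^2=M\lambda N\le L^{14}\Delta\,(N/\Delta)^3=\widetilde O(d\alpha^4/\varepsilon^4),\qquad \frac N{\alpha^2}=\widetilde O\Big(\frac d{\varepsilon^2}\Big).\tag{5}$$
Substituting into (2) gives $T=\widetilde O(T^\star)$. We sum over $(\Delta,N,\lambda)$ and abort at 100 times the resulting bound on the expected cost. The total error probability is less than $1/3$. ∎

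## 4. Lower Bounds

**Theorem 5.** *There is a constant $C$ such that the following holds whenever $k\ge Cd$, $n\ge C\ln(2d)$ and $\varepsilon\le1/C$. Every tester for $d$-clusterability, even a fully adaptive one, needs*

*(a) $\Omega(T^\star(n,d,\varepsilon))$ samples if $d\le n$;*

*(b) $\Omega(T^\star(n,d,\varepsilon)/\log d)$ samples if $d>n$.*

Conditions of this kind are needed. For example, every collection is clusterable if $k\le d$, and no collection is far if $d$ centres form an $\varepsilon/2$-net of the simplex.

For part (a), we compare $d$ random distributions, each repeated many times, with $k$ independent ones. In the second case, the tester's choices are independent of the hidden grouping. Two different indices that it samples are then grouped together with probability only $1/d$.

For part (b), we reduce from support size estimation. A random global sign on each distribution lets us simulate all but an $O(\varepsilon^2)$ fraction of the samples without knowing any labels. Both proofs are in Appendix C.

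## 5. Extensions

### 5.1 Approximate Clusters

**Theorem 6.** *There is a polynomial-time algorithm using $\widetilde O((n\sqrt d+d)/\varepsilon^2)$ samples that, with probability at least $2/3$, accepts if $\mathrm{cost}_d(\mathcal D)\le\varepsilon/L^6$ and rejects if $\mathrm{cost}_d(\mathcal D)\ge\varepsilon$.*

For comparison, specifying $d$ centres takes $d(n-1)$ parameters.

**Proof.** We replace $\mathtt{Refute}$ by a version of Scheffé's test. Using $O(n/\alpha^2)$ samples, learn estimates $\widehat P,\widehat Q$ that are both within $\alpha/8$ of their targets with probability $0.99$. Let $S=\{x:\widehat P(x)>\widehat Q(x)\}$, with ties included by fair coins. Estimate $P(S)-D(S)$ to within $\alpha/20$ from $\widetilde O(1/\alpha^2)$ fresh samples. Repeat all this $O(\log(1/\delta))$ times, and refute if any estimate exceeds $\alpha/6$.

Property (a) of Lemma 3 now holds whenever $\mathrm{tv}(P,D)\le\alpha/10$. For property (b), exchanging $P$ and $Q$ gives a set with the law of $S^c$. With probability $0.99$,
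$$[P(S)-D(S)]+[Q(S^c)-D(S^c)]=P(S)-Q(S)\ge\alpha/2.$$
So one fixed bracket is at least $\alpha/4$ with probability at least $0.49$, and the corresponding triple is sure.

Run Algorithms 1 and 2 with $T=(nB+N)/\alpha^2$. This gives $s_1,s_2\ge n/\alpha^2$ and $s_3\ge1/\alpha^2$, as the new test requires. The sample bound follows from (5), and the proof of rejection is unchanged.

For acceptance, strengthen $\mathcal G$ so that no call with $\mathrm{tv}(P,D)\le\alpha/10$ refutes. A certified position $t\ge2$ then has $\rho_t>\alpha/10\ge ft/20$. Fix optimal centres, and call $t$ *stray* if $X_t$ is farther than $ft/40$ from all of them. If two non-stray positions have the same nearest centre, the later one is not certified. Hence $R$ is at most $d$ plus the number of stray positions.

Each $X_t$ is marginally uniform in $\mathcal D$. So the expected number of stray positions is at most $40\,\mathrm{cost}_d(\mathcal D)/f\le160\Delta/L^2$. With probability $1-O(1/L)$, it is at most $\Delta/8$ for every $\Delta$. By (3), the algorithm then accepts. ∎

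### 5.2 Choosing the Number of Clusters

**Corollary 7.** *Suppose $\mathcal D$ contains an unknown number $d^*$ of distinct distributions. There is an algorithm that, with probability at least $2/3$, uses $\widetilde O(T^\star(n,d^*,\varepsilon))$ samples and returns $\hat d\le d^*$ with $\mathrm{cost}_{\hat d}(\mathcal D)<\varepsilon$.*

**Proof.** Run the tester for $d=1,2,4,\dots$ until it accepts. Then use binary search to find an accepted $\hat d$ such that $\hat d=1$ or $\hat d-1$ was rejected. Amplify the $j$-th run to error $1/(6j^2)$. If no run errs, then all tested values are below $2d^*$, every rejected value is below $d^*$, and every accepted value has cost below $\varepsilon$. ∎

## 6. Conclusion and Future Work

We have determined the sample complexity of testing clusterability up to polylogarithmic factors. The inspector need not find a die from every mould: for constant $\varepsilon$ and $d\le n$, checking $d$ clusters costs only about $d^{1/3}$ equivalence tests. Three questions remain.

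- **Logarithmic factors.** We have not optimised the powers of $L$.
- **Tolerance.** Theorem 1 concerns exact clusters, and we do not know whether the term $n\sqrt d$ in Theorem 6 is optimal.
- **Adaptivity.** Our tester chooses where to sample. The sampling model of Levi, Ron and Rubinfeld, in which the indices are random, is not settled here.

## Appendix A. Proof of Lemma 2

Let $\mu$ be the uniform measure on the pool. The *cost* of a set $\mathcal C$ of centres is $\mathbb E_{Y\sim\mu}\,\mathrm{tv}(Y,\mathcal C)$.

**Step 1: The pool is far from clusterable.** Fix $d$ pool positions as centres and condition on them. The other $k_0-d\ge k_0/2$ distances to these centres are independent, lie in $[0,1]$, and have mean at least $\varepsilon$. By a Chernoff bound, the cost is at least $\varepsilon/4$ except with probability $e^{-dL/16}$. There are at most $k_0^d$ choices of positions. So with probability $0.99$, every set of at most $d$ pool members has cost at least $\varepsilon/4$. Fix such a pool.

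**Step 2: Functions with disjoint supports.** We claim that for some power of two $\Delta\le d$ there are $d+\Delta$ functions from distributions to $[0,1]$ that

- are 2-Lipschitz in total variation,
- have pairwise disjoint supports, and
- have $\mu$-mean at least $g:=\varepsilon/(\Delta L)$.

Start with all distinct pool members as centres, at cost zero. Repeatedly delete the centre whose deletion increases the cost least, until $d$ remain. The increases sum to at least $\varepsilon/4$, and $\sum_{i\le k_0}1/i\le L/32$. Hence, for some $i\ge1$, there is a set $\mathcal C$ of $d+i$ centres in which every deletion increases the cost by at least $8\varepsilon/(iL)$. For $C\in\mathcal C$, define
$$\psi_C(Y)=\mathrm{tv}(Y,\mathcal C\setminus\{C\})-\mathrm{tv}(Y,\mathcal C).$$
This function is 2-Lipschitz and has mean at least $8\varepsilon/(iL)$. It is positive only where $C$ is the unique nearest centre, so the supports are disjoint.

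Let $\Delta$ be the largest power of two not exceeding $\min(i,d)$. If $i\le d$, keep any $d+\Delta$ of the functions.

If $i>d$, form $2d$ disjoint groups of $\lfloor(d+i)/(2d)\rfloor\ge i/(4d)$ functions each, and sum within each group. Each sum equals the maximum of its group, so it is 2-Lipschitz and bounded by 1. Its mean is at least $2\varepsilon/(dL)\ge g$. This proves the claim.

**Step 3: Each function gives an isolated position.** Discard the functions whose support has mass greater than $4/\Delta$. There are fewer than $\Delta/4$ of them.

Let $\psi$ be one of the others, and put $\mu_r=\mu(\psi>r)\le4/\Delta$. Since $\int_{g/2}^1\mu_r\,dr\ge g/2$, there is an $r\in[g/2,1]$ with
$$r\mu_r\ge\frac g{2\ln(2/g)}\ge\frac gL.$$
Let $\tau=\lceil L/\mu_r\rceil$. Then $\max(\tau,\Delta)\le2L^2r/g$. Except with probability $e^{-L}$, some $t\le\tau$ has $\psi(X_t)>r$.

Consider the running maximum of $\psi(X_1),\dots,\psi(X_\tau)$, started at zero. Breaking ties at random, its number of strict increases is at most the number $Z$ of left-to-right maxima of a uniform permutation of $[\tau]$. Since $\mathbb E\,2^Z=\prod_{t\le\tau}(1+1/t)=\tau+1$, we have $Z\le L$ except with probability $(\tau+1)2^{-L}$.

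Outside these two events, the running maximum increases by at least $r/L$ at some $t\le\tau$. At that position $\psi(X_t)>0$, and the Lipschitz property gives
$$\rho_t\ge\frac r{2L}\ge\frac{g\max(t,\Delta)}{4L^3}=f\max(t,\Delta).$$
Different functions give different positions, because their supports are disjoint. A union bound over at most $2d$ functions completes the proof. ∎

## Appendix B. Proof of Lemma 3

### B.1 The Case $s_2\ge n$

We use the following consequence of Gerber and Polyanskiy (2024, Theorem 2). Suppose $s_2\ge\max(n,s_3)$, $s_3\ge1/\alpha^2$ and $s_2s_3\ge n/\alpha^4$. Then an efficient test decides between $D=P$ and $D=Q$ with error at most $0.1$ whenever $\mathrm{tv}(P,Q)\ge\alpha$. It uses $s_2$ samples from each of $P,Q$ and $s_3$ from $D$, up to $\mathrm{polylog}(2n)$ factors.

For an arbitrary triple, let $\pi(P,Q,D)$ be the probability that this test selects its first argument. By randomly exchanging the first two arguments, we may assume $\pi(P,Q,D)+\pi(Q,P,D)=1$.

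Use $O(\log(1/\delta))$ runs to estimate $\pi(P,Q,P)-\pi(P,Q,D)$ to within $0.1$, and refute if the estimate exceeds $0.2$. If $D=P$, the difference is zero. If $\mathrm{tv}(P,Q)\ge\alpha$, the differences for $(P,Q,D)$ and $(Q,P,D)$ sum to at least $0.8$, so one of them is at least $0.4$.

### B.2 The Case $s_2<n$

Replace $s_1$ by $\min(s_1,n)$, which preserves (1). Let $(a,b,c)=K(s_1,s_2,s_3)$, where $K$ is a large constant multiple of $\ln^3(2n)$. Thus $c\le b\le a\le Kn$. We refute if either of two tests does.

**Test 1.** Let $\Lambda$ be a large constant multiple of $\ln(2n/\delta)$. Take $c\Lambda$ samples from each of $P$ and $D$. Refute if, for some $x$, the $D$-count exceeds four times the $P$-count plus $\Lambda$.

By Chernoff bounds, except with probability $\delta/3$, every count with mean $z$ lies in $[z/2-\Lambda/8,\ 2z+\Lambda/8]$. On this event, the test does not refute if $D=P$. It does refute unless
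$$D(x)\le16P(x)+4/c\quad\text{for all }x.\tag{6}$$

**Test 2.** Let $H_j=\sum_{i\le j}1/i$ and $w(j)=H_{j+1}/(j+1)$. By Poisson sampling, obtain independent variables
$$J_x\sim\mathrm{Poi}(aP(x)+bQ(x)),\qquad a\widehat P_x\sim\mathrm{Poi}(aP(x)),\qquad b\widehat Q_x\sim\mathrm{Poi}(bQ(x)),$$
$$c\widetilde P_x\sim\mathrm{Poi}(cP(x)),\qquad c\widetilde D_x\sim\mathrm{Poi}(cD(x)).$$
Compute
$$Z=\sum_xw(J_x)(\widehat P_x-\widehat Q_x)(\widetilde P_x-\widetilde D_x).$$
Repeat this $O(\Lambda)$ times, and refute if $Z>0$ in at least 70% of the repetitions. Capping each Poisson sample size at $O(\Lambda)$ times its mean adds error at most $\delta/3$.

If $D=P$, then $Z$ is symmetric about zero, so $\Pr[Z>0]\le1/2$. This proves (a). For (b), we bound the mean and the variance of $Z$.

**The mean.** For $J\sim\mathrm{Poi}(z)$, let $\kappa(z)=\mathbb E\,w(J)$. Since $w$ is decreasing, so is $\kappa$. By Jensen's inequality, $\kappa(z)\ge1/(1+z)$. Moreover,
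$$\varphi(z):=z\kappa(z)=\mathbb E H_J,\qquad \varphi'(z)=\mathbb E\frac1{J+1}\ge\frac1{1+z}.$$
Omitting the argument $x$, the mean of $Z$ is
$$m(P,Q,D)=\sum_x\kappa(aP+bQ)\,(P-Q)(P-D).$$
Consider an element with $P\ge Q$; the other case is symmetric. Put $\kappa_1=\kappa(aP+bQ)$ and $\kappa_2=\kappa(aQ+bP)$. Since $a\ge b$,
$$\kappa((a+b)P)\le\kappa_1\le\kappa_2\le\kappa((a+b)Q).$$
The contribution of this element to $m(P,Q,D)+m(Q,P,D)$ is therefore
$$(P-Q)\big[P\kappa_1-Q\kappa_2+D(\kappa_2-\kappa_1)\big]\ge(P-Q)\frac{\varphi((a+b)P)-\varphi((a+b)Q)}{a+b}\ge\frac{(P-Q)^2}{1+2a(P+Q)}.$$
By Cauchy–Schwarz, these contributions sum to at least $4\alpha^2/(n+4a)$. After possibly exchanging $P$ and $Q$, we have
$$m:=m(P,Q,D)\ge\frac{2\alpha^2}{5Kn}.\tag{7}$$
We show that this triple is sure. If (6) fails, Test 1 shows this. So assume (6).

**The variance.** Let $\ell=\ln(e+2a)$. For each element, put $u=1+aP+bQ$ and $v=P/a+Q/b$. Then $(P-Q)^2\le uv$.

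We use the standard Poisson bounds $\mathbb E(J_x+1)^{-r}\lesssim u^{-r}$ for $r\le8$, and $\mathbb EH_{J_x+1}^4\lesssim\ell^4$. By Cauchy–Schwarz, $\mathbb E\,w(J_x)^2\lesssim\ell^2/u^2$.

Next, $|w(j+1)-w(j)|\le w(j)/(j+2)$. The Poisson Poincaré inequality states that $\mathrm{Var}\,w(J)\le z\,\mathbb E(w(J+1)-w(J))^2$ for $J\sim\mathrm{Poi}(z)$. It gives $\mathrm{Var}\,w(J_x)\lesssim\ell^2/u^3$.

For $V_x=w(J_x)(\widehat P_x-\widehat Q_x)$, we obtain
$$\mathbb EV_x^2\lesssim\frac{\ell^2v}u,\qquad\mathrm{Var}\,V_x\lesssim\frac{\ell^2v}{u^2}.$$
The independent factor $\widetilde P_x-\widetilde D_x$ has variance $(P+D)/c$. By (6) and $c\le a$, its squared mean satisfies
$$(P-D)^2\lesssim(P+D)(P+1/c)\le(P+D)u/c.$$
Using independence over $x$ and $P/u\le1/a$,
$$\mathrm{Var}\,Z\lesssim\frac{\ell^2}c\sum_x\frac{(P+D)v}u\le\frac{\ell^2}c\Big(\frac2{a^2}+\frac1{ab}+\frac1b\sum_x\frac{DQ}u\Big).$$
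Write $\kappa$ for $\kappa(aP+bQ)$. Since $1/u\le\kappa\lesssim\ell/u$, expanding $m$ gives
$$\sum_x\frac{DQ}u\le\sum_x\kappa DQ\le m+\sum_x\kappa P(D+Q)\le m+O(\ell/a).$$
Together with (1) and (7), this yields
$$\frac{\mathrm{Var}\,Z}{m^2}\lesssim\frac{\ell^3}{abc\,m^2}+\frac{\ell^2}{bc\,m}\lesssim\frac{\ell^3}K.$$
By the choice of $K$, the ratio is at most $0.1$. Chebyshev's inequality gives $\Pr[Z>0]\ge0.9$, so the triple is sure. ∎

## Appendix C. Proof of Theorem 5

Let $h=\lfloor n/2\rfloor$ and $\beta=4000\varepsilon\le1/2$. We use the domain $[h]\times\{\pm1\}$, and call the elements of $[h]$ *cells*. For a probability vector $\omega$ on $[h]$ and $z\in\{-1,0,1\}^h$, define
$$P_z(b,y)=\omega_b\frac{1+\beta z_by}2.$$

### C.1 Part (a)

**The instances.** Some cells are *heavy*, and there $z_b=0$ for every distribution. The others are *light*, and there the $z_b$ are independent uniform signs. All distributions share $\omega$ and the set of light cells.

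Give each index $i\in[k]$ an independent uniform colour in $[d]$. Under YES, there is one random vector $z$ per colour, so $\mathrm{cost}_d=0$. Under NO, there is one per index, and the colours are unused.

In both constructions below, with probability at least $0.99$ there are at least $h/2$ light cells, each of weight at least $1/(101h)$. Two independent vectors then differ in at least $h/8$ light cells, except with probability $e^{-h/16}$. When they do, their distributions are at distance at least $\beta/808$.

Hence under NO, with probability at least $0.98$, the fraction of ordered pairs at distance less than $\beta/808$ is at most $1/k+100e^{-h/16}<1/(4d)$. If $\mathrm{cost}_d<\beta/3232$, then more than half of the distributions are at distance less than $\beta/1616$ from a centre. By Cauchy–Schwarz, that fraction would then be at least $1/(4d)$. So $\mathrm{cost}_d\ge\varepsilon$ with probability at least $0.98$.

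**The divergence.** Fix the random bits of a tester that takes $T$ samples. By Pinsker's inequality, it suffices to show that $\mathrm{KL}(\mathrm{NO}\,\|\,\mathrm{YES})$ is small for the joint law of the colours and the transcript. We use the chain rule, conditioning on the colours. Under NO, the transcript is independent of the colours.

Suppose the next sample comes from index $i$ and cell $b$. Its sign has conditional mean $\beta e$, where $e$ is the posterior mean of $z_b$ for that index. Its contribution to the divergence is at most
$$2\beta^2(e_{\rm NO}-e_{\rm YES})^2.\tag{8}$$
Let $S^j_b$ be the sum of the signs seen so far from index $j$ in cell $b$. Let $\theta=\operatorname{artanh}\beta\le2\beta$. Given that $b$ is light, the posterior mean is $\tanh(\theta S_b^i)$ under NO. Under YES it is $\tanh(\theta\sum_{j\sim i}S_b^j)$, where $j\sim i$ means equal colours.

**The regime $d\le n\le d/\varepsilon^4$.** Make all cells light, with $\omega$ uniform. By (8), the next sample contributes
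$$O\Big(\frac{\beta^4}h\Big)\Big\|\sum_{j\ne i,\ j\sim i}S^j\Big\|_2^2.$$
Let $W=\sum_j\|S^j\|_2^2+\|\sum_jS^j\|_2^2$. The events $j\sim i$ for $j\ne i$ are independent, each with probability $1/d$. Averaging over the colours therefore bounds the squared norm by $3W/d$.

Under NO, the next sample adds a signed coordinate vector to $S^i$. The conditional mean of this vector has norm at most $2\beta^2\|S^i\|_2/h$. Writing $W_t$ for the value after $t$ samples,
$$\mathbb EW_{t+1}\le(1+8\beta^2/h)\,\mathbb EW_t+2.$$
Hence $\mathbb EW_t\lesssim t$ for $t\le h/\beta^2$. For $T\le h/\beta^2$, the divergence is thus $O(\beta^4T^2/(hd))$.

Since $d\le n$, this rules out $T\le c_0\sqrt{nd}/\varepsilon^2$ for a small constant $c_0$. In this regime, $\sqrt{nd}/\varepsilon^2\gtrsim T^\star$.

**The regime $n\ge d/\varepsilon^4$.** Suppose $1\le T\le c_0(n^2d/\varepsilon^4)^{1/3}$. Then $T\le c_0n$, so we may assume $\nu:=T/h\le1/200$.

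Make each cell heavy independently with probability $\nu$. Give heavy cells weight $\widetilde\omega_b=1$ and light cells weight $\widetilde\omega_b=\nu$, and normalise to get $\omega$. With probability $0.99$ there are at most $100T\le h/2$ heavy cells. The total weight is then at most $101T$, which gives the property assumed above.

The cell of a sample has law $\omega$ whichever index is queried. We may therefore generate the cells in advance. Draw independent counts $c_b\sim\mathrm{Poi}(10\widetilde\omega_b)$, list $c_b$ copies of each cell in uniformly random order, and use the $t$-th entry for the $t$-th sample. The total weight is at least $T$, so the list has at least $T$ entries with probability $0.99$. If it runs out, we stop the tester.

Reveal the entire list, which has the same law under both hypotheses. Given the list, the colours and the history, the posterior is a product over cells under either hypothesis.

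Given $c_b=c$, the odds that $b$ is light are at most $e^{10}\nu^{c-1}$. The observed signs multiply these odds by at most $(1+\beta)^c\le2^c$. Consequently, under either hypothesis,
$$|e|\lesssim\beta c\,2^c\nu^{c-1}.$$
Consider the indices that have been sampled in cell $b$, together with the current index. We have $e_{\rm NO}=e_{\rm YES}$ unless two distinct indices among these share a colour. That requires $c\ge2$, and has probability at most $c^2/d$ over the colours. By (8), each sample contributes
$$O\Big(\frac{\beta^4}d\Big)\max_{c\ge2}c^44^c\nu^{2c-2}=O\Big(\frac{\beta^4\nu^2}d\Big).$$
The total divergence is $O(\beta^4T^3/(h^2d))=O(c_0^3)$, which is too small for a valid tester. In this regime, $(n^2d/\varepsilon^4)^{1/3}\gtrsim T^\star$. ∎

### C.2 Part (b)

Here $T^\star\lesssim d/\varepsilon^2$, and $d>n$ is large. We use the following bound of Wu and Yang (2019), as formulated by Blais, Ferreira Pinto and Harms (2021, Theorem 2.4).

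> Let $\pi$ be a distribution on $[8d]$ whose nonzero masses are at least $1/(8d)$. Distinguishing $|\mathrm{supp}\,\pi|\le d/2$ from $|\mathrm{supp}\,\pi|\ge4d$ requires $\Omega(d/\log d)$ samples.

**The instances.** Take $\omega$ uniform. Choose $z^1,\dots,z^{8d}\in\{\pm1\}^h$ with pairwise inner products at most $h/2$ in absolute value. Random vectors work, since $n\ge C\ln(2d)$. Give each index an independent label $a\sim\pi$ and an independent uniform sign $\sigma$, and let its distribution be $P_{\sigma z^a}$.

If $|\mathrm{supp}\,\pi|\le d/2$, then $\mathrm{cost}_d=0$.

If $|\mathrm{supp}\,\pi|\ge4d$, every set of $d$ labels misses at least $3/8$ of the mass of $\pi$. By Hoeffding's inequality and a union bound over at most $2^{8d}$ sets, with probability $0.99$ every such set misses at least $k/4$ indices. Distributions with different labels are at distance at least $\beta/4$. So each centre is at distance less than $\beta/8$ from at most one label, and $\mathrm{cost}_d\ge\beta/32\ge\varepsilon$.

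**The simulation.** Fix an index and its label $a$. The likelihood ratio of its first $t$ samples against the uniform distribution is
$$\Lambda_t=\frac12\sum_{\sigma=\pm1}\prod_{s\le t}(1+\sigma\beta z^a_{b_s}y_s)\ge\xi^t,\qquad\xi:=\sqrt{1-\beta^2},$$
by the AM–GM inequality.

Each index starts *hidden*. When a hidden index is queried, with probability $\xi$ it stays hidden and returns a uniform symbol. Otherwise we draw its label from $\pi$, and it becomes *revealed*. From that query onwards, its $(t+1)$-th sample equals $x$ with probability
$$\frac{\Lambda_{t+1}-\xi^{t+1}}{2h\,(\Lambda_t-\xi^{t+1})},$$
where $\Lambda_{t+1}$ is evaluated on its history followed by $x$. These probabilities are nonnegative. They sum to one because $\Lambda_t$ is a martingale under the uniform distribution.

By induction on $t$, given the label, a history of length $t$ occurs with the index hidden with probability $\xi^t/(2h)^t$. It occurs with the index revealed with probability $(\Lambda_t-\xi^t)/(2h)^t$. The sum is $\Lambda_t/(2h)^t$, so the simulation is exact. Different indices are simulated independently, so it is also exact for adaptive queries.

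Each query draws a label with probability at most $1-\xi\le\beta^2$. By Markov's inequality, a tester with $T$ samples thus solves the support size problem with at most $100\beta^2T$ draws from $\pi$ and success probability above $0.6$. After constant amplification, the cited bound gives $T=\Omega(d/(\varepsilon^2\log d))$. ∎
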